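\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,bbm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\def\Sym{\mathfrak S}
\def\Zd{\mathbb Z^d}
\def\one{\mathbbm 1}
\def\t{{\boldsymbol t}}
\def\red{\mathsf r}
\def\M{\mathcal M}
\def\C{\mathcal C}
\def\K{\mathcal K}
\def\tr{\operatorname{tr}}
\def\Tr{\operatorname{Tr}}
\def\diag{\operatorname{diag}}
\def\vm{v_{\max}}

\begin{document}
\title{The umpteen operator is not ballistic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The umpteen operator of Feldheim and Sodin is a representation-theoretic relative of the Anderson model. It generates the quantum motion of the empty square in the fifteen puzzle on $\Zd$. We prove that for $d\ge2$ this motion is sub-ballistic at all energies. The same holds when the tiles are coloured independently according to any non-degenerate law. For two colours, this means that a single hole in the Hubbard model with infinite repulsion has zero Drude weight at every positive temperature, as the approximate theory of Brinkman and Rice (1970) predicts.

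The proof uses no small parameter. A ballistic hole cannot be deflected by a finite part of the board; we show that a large monochromatic box would deflect it, as a prism does. The main step is a radiation theorem for a half-space, which rests on the subharmonicity of a von Neumann determinant.
\end{abstract}

\section{Introduction}

\paragraph{The operator}
Let $\Sym$ be the group of finitely supported permutations of $\Zd$. The umpteen operator, introduced by Feldheim and Sodin \cite{FS}, acts on $\mathfrak H=\ell_2(\Zd\to\ell_2(\Sym))$ by
\[ (H[\Zd]\psi)(x)=\sum_{y\sim x}(x\,y)\,\psi(y)~. \]
One may think of $x$ as the empty square, or \emph{hole}, of a fifteen puzzle with an infinite board. Once an ordering of $\Zd$ is chosen, the Fourier transform of Vershik and Tsilevich \cite{VT} turns $H[\Zd]$ into a random operator, indexed by a Plancherel-distributed infinite Young tableau $\t$. It is proved in \cite{FS} that for $d\geq2$ the average of its spectral distribution functions $\mathcal N_{\Zd,\t}$ has Lifshitz tails.

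For the Anderson model such tails are the first step towards localisation, and Feldheim and Sodin ask whether localisation has any counterpart here. Can $\mathcal N_{\Zd,\t}$ have jumps near the edges? Is the dynamics localised? For most orderings, the first question has a soft negative answer in the spirit of \cite{Sim2}.

\begin{prop}\label{p:generic}
For a dense $G_\delta$ set of orderings $\mathbb N\to\Zd$, in the topology of pointwise convergence, the function $\mathcal N_{\Zd,\t}$ is continuous for almost every $\t$.
\end{prop}

The motion of the hole on the lattice does not depend on an ordering, and it is the subject of this paper.

\paragraph{The main result}
In dimension one the hole moves as a free particle, and covers a distance of order $t$ in time $t$. In higher dimension this never happens. We write $|x|=\max_j|x_j|$.

\begin{thm}\label{thm}
Let $d\ge2$. For every $\psi\in\mathfrak H$ with $\sum_x|x|^2\|\psi(x)\|^2<\infty$,
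\begin{equation}\label{eq:main}
\lim_{t\to\infty}\frac1{t^2}\sum_{x\in\Zd}|x|^2\,\big\|(e^{-itH[\Zd]}\psi)(x)\big\|^2=0~.
\end{equation}
\end{thm}

For Schr\"odinger operators, (\ref{eq:main}) is the bound on transport that pure point spectrum guarantees, by a theorem of Simon \cite{Sim}; see also \cite{DMY}. Thus this consequence of localisation holds for the umpteen operator on the whole spectrum.

The theory of the Anderson model has recently advanced a great deal \cite{LLZ,OA1,OA2}, but there the environment is frozen. Our particle rearranges its environment at every step, and could in principle use it to remember a direction of motion. This is a real possibility. Classical particles that flip random scatterers may propagate ballistically \cite{GBCB}, and a quantum particle strongly coupled to a bath may retain a ballistic component \cite{PS}.

\paragraph{The coloured puzzle}
We prove a more general statement. Let $(\C_0,\nu)$ be a standard probability space of colours. A \emph{configuration} $\xi$ has a hole at one site $X(\xi)\in\Zd$ and a coloured tile at each of the other sites. Tiles of the same colour are indistinguishable. The \emph{class} $[\xi]$ consists of the configurations obtained from $\xi$ by finitely supported permutations of the sites. Let $U_j$ be the unitary operator on $\ell_2([\xi])$ which exchanges the hole with the tile at $X+e_j$, and let
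\[ H=\sum_{j=1}^d(U_j+U_j^*)~,\qquad V_j=i[H,X_j]=i(U_j^*-U_j)~. \]

\begin{thm}\label{thm:col}
Let $\xi$ have the hole at the origin and independent colours of law $\nu$. Then
\[ \lim_{t\to\infty}\frac1{t^2}\,\mathbb E\,\big\|\,|X|\,e^{-itH}\delta_\xi\big\|^2=0 \]
if and only if $d\ge2$ and $\nu$ is not a point mass.
\end{thm}

The umpteen operator corresponds to a law without atoms. A two-point law gives the Hubbard model with infinite repulsion and one hole, at an arbitrary magnetisation short of saturation; an $N$-point law gives its $SU(N)$ version. The Gibbs state is $\langle A\rangle_\beta=\tau(e^{-\beta H}A)/\tau(e^{-\beta H})$, where $\tau(A)=\mathbb E\,A(\xi,\xi)$. We shall see that for $d\ge2$ and non-degenerate $\nu$
\begin{equation}\label{eq:drude}
\lim_{T\to\infty}\frac1T\int_0^T\big\langle e^{itH}V_je^{-itH}\,V_j\big\rangle_\beta\,dt=0~,\qquad 0\le\beta<\infty~,
\end{equation}
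that is, the Drude weight vanishes at every positive temperature. In contrast, Nagaoka's ground state \cite{Nag} is ferromagnetic, and in it the hole is free.

The mobility of a hole in a disordered spin background was studied by Brinkman and Rice \cite{BR}, who found it to be finite within the retraceable path approximation. This approximation discards loops, which can change the character of the motion \cite{Tru}. The simulations of Carlstr\"om, Prokof'ev and Svistunov \cite{CPS} and of Kan\'asz-Nagy et al.\ \cite{KN} suggest a crossover from ballistic to diffusive motion, but reach only short times. We know of no earlier proof that the hole is not ballistic. More generally, Drude weights are expected to vanish in non-integrable lattice systems at positive temperature, and the evidence is mostly numerical (see \cite{Ber}); (\ref{eq:drude}) is a rigorous instance, for a single carrier.

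\paragraph{On the proof}
By the ergodic theorem, the hole has the same asymptotic velocity in the remote past and in the remote future. This remains true if finitely many tiles are repainted, so no finite obstacle can deflect a ballistic beam. (This observation is a relative of the absence of reflection in Kotani theory \cite{Kot,BRS}.) Suppose that a ballistic beam exists, and paint a large box red. Inside the box the hole is a free particle. We show that the beam can enter through one face and leave, with a different velocity, through a perpendicular face.

There are two difficulties. First, almost nothing is known about the hypothetical beam, and it might creep along the surface without entering. Proposition~\ref{p:rad} shows that a rough surface makes it radiate into almost every direction. The reason is that the radiation amplitude is an analytic operator function of the energy, which is visibly injective at large complex energies. Second, the hole leaves a trail. We place the entrance and the exit so far apart that the two trails involve disjoint sets of tiles. The probability of deflection is then bounded below by an overlap of two free beams.

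Several tools are borrowed. Lemma~\ref{l:wave} is Pearson's estimate \cite{Pea} with a semifinite trace (cf.\ \cite{LSSW}), Lemma~\ref{l:speed} is a standard maximal velocity bound (cf.\ \cite{DG}), and the subharmonicity of the determinant is due to Brown \cite{Bro}. Lemma~\ref{l:packet} is inspired by the Kato--Putnam theorem \cite{Kato}. Random surfaces attached to a free half-space were studied by Jak\v si\'c and Last \cite{JL}.

\paragraph{Open questions}
Our proof gives no rate in (\ref{eq:main}) and no lower bound on the displacement. We expect the hole to diffuse, but we cannot exclude that it is localised near the edges. We also do not know whether Proposition~\ref{p:generic} holds for every ordering, or whether Theorem~\ref{thm} holds on a strip, where there is no room for a prism.

\section{The puzzle as a random operator}

The first two parts of this section set up the notation. The third one is not needed for the main result. If $d=1$ or $\nu$ is a point mass, the configurations accessible from $\xi$ form a copy of $\Zd$ and the motion is free. This proves the ``only if'' part of Theorem~\ref{thm:col}. From now on $\nu$ is not a point mass.

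\subsection{Media, kernels and traces}

If $\nu$ has atoms, call one of them red, denote it by $\red$, and set $\C=\C_0$, $\lambda=\nu$. Otherwise, adjoin a new colour $\red$ and set $\C=\C_0\cup\{\red\}$, $\lambda=\nu+\delta_\red$. In both cases
\[ 0<a\overset{\text{def}}{=}\lambda(\{\red\})<\lambda(\C)~. \]
A \emph{medium} is a countable set of sites, each of which is \emph{plain}, \emph{mixed} or \emph{red}. The palette $C_y$ of a site $y$ is $\C_0$, $\C$ or $\{\red\}$, respectively. We consider configurations with one hole in which all but finitely many tiles have colours from the palettes of their sites. A configuration is \emph{regular} if there are no exceptions.

Regard the hole as one more colour, of $\lambda$-mass one, and equip the configurations with the measure
\[ m=\bigotimes_y\frac{\lambda}{\lambda(C_y)}~. \]
It is well defined and $\sigma$-finite, since each factor is a probability measure on its palette. The factors are proportional to one another, so $m$ is invariant under transpositions of sites. Hence we have the mass transport identity
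\begin{equation}\label{eq:mt}
\int\sum_{\xi'\in[\xi]}F(\xi',\xi)\,dm(\xi)=\int\sum_{\xi'\in[\xi]}F(\xi,\xi')\,dm(\xi)~.
\end{equation}

A \emph{kernel} is a measurable function $A(\xi',\xi)$, $\xi'\in[\xi]$, which defines uniformly bounded operators on the spaces $\ell_2([\xi])$. Kernels, taken modulo null sets, form a von Neumann algebra \cite{FM}. By (\ref{eq:mt}), $\Tr A=\int A(\xi,\xi)\,dm$ is a faithful normal semifinite trace on it. If the medium is invariant under a group of translations, the kernels invariant under this group also form such an algebra; its trace is obtained by restricting the hole to a fundamental domain. We write $\tau$ for the trace per unit volume (all translations), and $\tr$ for the trace per unit area (translations parallel to $\{x_1=0\}$).

The Hilbert--Schmidt and trace norms $\|\cdot\|_2$ and $\|\cdot\|_1$ refer to the trace of the algebra in use. The usual inequalities, such as $\|AB\|_1\le\|A\|_2\|B\|_2$, extend to the completions.

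For the plain lattice $\Zd$, denote the algebras with traces $\tau$ and $\tr$ by $\M\subset\M_\perp$. Let $p_n=\one_{X_1=n}$ and $p=p_0+p_1$, so that $\tr p_n=1$. Note that
\begin{equation}\label{eq:jacobi}
p_nH=U_1p_{n-1}+p_nHp_n+U_1^*p_{n+1}~.
\end{equation}

If $\nu$ has no atoms, the colours on the plain lattice are almost surely distinct, and $[\xi]\simeq\Sym$. Then $H$ is the restriction of $H[\Zd]$ to the invariant subspace spanned by $\{\delta_{\pi(z)}\pi\mid\pi\in\Sym\}$, where $z=X(\xi)$. The space $\mathfrak H$ is the direct sum of these subspaces over $z\in\Zd$.

\subsection{The asymptotic velocity}\label{s:vel}

Let
\begin{equation}\label{eq:VT}
V_j(T)=\frac1T\int_0^Te^{itH}V_je^{-itH}dt=\frac1T\big(e^{iTH}X_je^{-iTH}-X_j\big)~.
\end{equation}

\begin{lemma}\label{l:vel}
Consider the medium $\Zd$ with at most finitely many non-plain sites. Then $V_j(T)$ converges strongly, to the same limit $\bar V_j$, as $T\to+\infty$ and as $T\to-\infty$. The operators $\bar V_1,\dots,\bar V_d,H$ commute, and for bounded continuous $f$
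\[ e^{iTH}f(X/T)e^{-iTH}\to f(\bar V)\quad\text{strongly, as }T\to\pm\infty~. \]
\end{lemma}

\begin{proof}
For the plain lattice, the mean ergodic theorem in $L_2(\M,\tau)$ provides a common limit, which commutes with $H$. As $\|V_j(T)\|\le2$, the convergence is strong.

Now let finitely many sites be non-plain. If $\red$ is an atom of $\nu$, this only multiplies $m$ by a constant. Otherwise, almost every configuration has finitely many red tiles, and its other colours are distinct. Give the red tiles distinct labels. Then $\ell_2([\xi])$ is identified with the functions symmetric in these labels, compatibly with $H$ and $X$, and the convergence is inherited from the case of distinct colours.

By (\ref{eq:VT}), the commuting operators $e^{iTH}(X_j/T)e^{-iTH}$ converge to $\bar V_j$ on a dense set, hence in the strong resolvent sense. This implies the remaining claims.
\end{proof}

By (\ref{eq:VT}), Theorem~\ref{thm}, the ``if'' part of Theorem~\ref{thm:col}, and (\ref{eq:drude}) all follow from
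\begin{equation}\label{eq:goal}
\bar V=0\quad\text{on the plain lattice $\Zd$, $d\ge2$.}
\end{equation}

\subsection{Proof of Proposition~\ref{p:generic}}

First, $H[\Zd]$ has no eigenvalues. Indeed, by (\ref{eq:jacobi}) an eigenfunction is determined by its restriction to two adjacent layers. An eigenprojection $\Pi\in\M$ therefore satisfies $\sum_{n\in\mathbb Z}\tau(\Pi)=\tr\Pi\le\tr p=2$, so $\Pi=0$.

Given an ordering, let $\Sym_n$ permute the first $n$ sites. For $u\in\mathbb C[\Sym_n]$, let $(\diag u)(\t)$ be the diagonal matrix element of $u$ at the Young basis vector indexed by the first $n$ boxes of $\t$. This extends to a contraction from $\ell_2(\Sym)$ to $L_2$ of the Plancherel measure. The Fourier transform of $d\mathcal N_{\Zd,\t}$ is $(\diag u_s)(\t)$, where $u_s=e^{-isH[\Zd]}(0,0)$; see \cite[Section 2.1]{FS}. By the positivity of the Fej\'er kernel, the expected sum of the squared jumps of $\mathcal N_{\Zd,\t}$ is at most
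\[ w_T=\frac2T\int_0^T\|\diag u_s\|^2ds \]
for every $T>0$. On $[0,T]$, $u_s$ is uniformly approximated by elements of the algebra of a finite symmetric group, so $w_T$ depends continuously on the ordering. By Baire's theorem, it suffices to extend any given first $N$ sites to an ordering for which some $w_T$ is as small as we please.

Suppose that the last site moved by $\pi$ is the $n$-th one, so that $\pi\in\Sym_{n-1}\,(n-1\;n)\,\Sym_{n-1}$. Let $\Pi_\alpha$ be the minimal central projections of $\mathbb C[\Sym_{n-1}]$, and let $c_n$ be the content of the $n$-th box of $\t$. Young's orthogonal form gives
\[ \|\diag\pi\|^2\le\Big\|\sum_\alpha\Pi_\alpha\pi\Pi_\alpha\Big\|^2=\Big\|\sum_\alpha\Pi_\alpha\,(n-1\;n)\,\Pi_\alpha\Big\|^2=\mathbb E\,(c_n-c_{n-1})^{-2}~. \]
This tends to zero as $n\to\infty$, because the conditional law of $c_n/\sqrt n$ given the earlier boxes converges in probability to the semicircle law \cite{Ker}.

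By Wiener's theorem, we can choose $T$ for which the part of $u_s$ supported on $\Sym_N$ is small in mean square on $[0,T]$. Up to a small error, the rest is supported on finitely many permutations outside $\Sym_N$. It remains to place all the sites moved by them, other than the first $N$, sufficiently late in the ordering. \qed

\section{Proof of the main result}

Let $d\ge2$, and assume that (\ref{eq:goal}) fails. By the symmetries of the lattice, the projection
\[ P=\one\{\bar V_1>0,\ \bar V_2\ge0\}\in\M \]
is then non-zero. In Section~\ref{s:packets} we construct wave packets in its range. In Section~\ref{s:half} we send them towards a red half-space, and in Section~\ref{s:prism} towards a red box, which leads to a contradiction. The constants $c,C>0$ may depend on the packets, but not on the size of the box.

\subsection{Some properties of wave packets}\label{s:packets}

For a kernel $\Phi$, write $\Phi(t)=e^{-itH}\Phi$. We call $\Phi$ \emph{$H$-smooth} if $\|\Phi\|_2<\infty$ and $\int_{\mathbb R}\Phi(t)\Phi(t)^*dt\le1$. In this case
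\begin{equation}\label{eq:smooth}
\int_{\mathbb R}\|A\Phi(t)\|_2^2\,dt\le\|A\|_2^2\quad\text{for every }A~.
\end{equation}
If $\Phi=P\Phi$ and $\|\Phi\|_2<\infty$, Lemma~\ref{l:vel} implies that
\begin{equation}\label{eq:left}
\lim_{t\to-\infty}\|\one_{X_1>0}\Phi(t)\|_2=0~.
\end{equation}
Let $\Delta$ be the adjacency operator of $\Zd$, with symbol $\omega(k)=2\sum_j\cos k_j$ and group velocity $v(k)=\nabla\omega(k)$. For $|E|<2d$, set
\[ \vm(E)=\sqrt{4-\max(0,|E|-2d+2)^2}~. \]
We need three lemmata. The first one provides the packets, the second one transfers them to other media, and the third one limits their speed.

\begin{lemma}\label{l:packet}
There exist a compact interval $I\subset(-2d,2d)$ with $\max_I\vm<1.01\min_I\vm$, and a non-zero $H$-smooth $\Phi\in\M_\perp$, such that $\Phi=P\one_I(H)\Phi p$ and
\begin{equation}\label{eq:cesaro}
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\int_{-\infty}^0\|p_n\Phi(t)\|_2^2\,dt=0~.
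\end{equation}
\end{lemma}

\begin{lemma}\label{l:wave}
In any of our algebras, let $H,H'$ be self-adjoint, let $\|J\|\le1$, and suppose that $K=H'J-JH$ satisfies $K=KQ$ for a projection $Q$ of finite trace. Put $W_s=e^{-isH'}Je^{isH}$. If $\Phi$ is $H$-smooth, then $W_s\Phi$ converges as $s\to+\infty$ to an $H'$-smooth $\Psi$, and
\[ \|\Psi-W_s\Phi\|_2^2\le8\|K\|_2\Big(\int_{-\infty}^{-s}\|Q\Phi(t)\|_2^2\,dt\Big)^{1/2}~. \]
If $\Phi=\one_I(H)\Phi$, then $\Psi=\one_I(H')\Psi$.
\end{lemma}

\begin{lemma}\label{l:speed}
Let $H$ be the puzzle operator on $\Zd$ in any medium, or $H=\Delta$. Let $\Psi=\one_I(H)\Psi$ and $w>\max_I\vm$. Then for $y\in\Zd$, $L,t\ge0$ and $\ell\ge1$
\[ \|\one_{|X-y|>L+\ell+wt}\Psi(t)\|_2^2\le2d\,\|\one_{|X-y|>L}\Psi\|_2^2+C_{I,w}\,t\ell^{-2}\|\Psi\|_2^2~. \]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:packet}]
Let $j_n=i[H,\one_{X_1>n}]$. Then $\sum_nj_n=V_1$, $j_0=pj_0p$ and $\|j_0\|=1$. If $A\in\M$ commutes with $H$, translation invariance and time averaging give
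\begin{equation}\label{eq:flux}
\tr(Aj_0)=\tau(AV_1)=\tau(A\bar V_1)~.
\end{equation}
For $\eta>0$, put $G=(H-E-i\eta)^{-1}$, $S_E=\frac\eta\pi G^*G$ and $A_E=pPS_Ep$. Since $\int S_E\,dE=1$,
\[ \int\tr(A_Ej_0)\,dE=\tau(P\bar V_1)>0~. \]
The energies outside $I_0=[-2d-1,2d+1]$ contribute $O(\eta)$ to this integral. With $\theta=\one_{X_1>0}$ we have $Gj_0G^*=i(\theta G^*-G\theta+2i\eta G\theta G^*)$, whence
\[ \|A_E^{1/2}j_0A_E^{1/2}\|\le\tfrac\eta\pi\|Gj_0G^*\|\le\tfrac4\pi~. \]
Use this bound on the spectral subspace $\{A_E>1\}$, and $\|j_0\|=1$ on its complement. We obtain $|\tr(A_Ej_0)|\le C\tr A_E(1+A_E)^{-1}$. Consequently, the kernels
\[ \Phi_\eta=\int_{I_0}S_E^{1/2}b_E\,dE~,\qquad b_E=S_E^{1/2}Pp\,(1+A_E)^{-1}~, \]
satisfy $\tr(p\Phi_\eta)\ge c$ for small $\eta$.

We have $\|b_E\|\le1$, and $\int\|S_E^{1/2}f\|^2dE=\|f\|^2$ for any vector $f$. By the Cauchy--Schwarz inequality, $\|\Phi_\eta\|\le C$ and
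\[ \Big\|\Phi_\eta^*e^{itH}f-\int_{I_0}e^{itE}b_E^*S_E^{1/2}f\,dE\Big\|^2\le|I_0|\,(2-2e^{-\eta|t|})\|f\|^2~. \]
Let $\Phi_0$ be a weak limit point of $\Phi_\eta$ as $\eta\to0$. Then $0\ne\Phi_0=P\Phi_0p$. Plancherel's theorem and Fatou's lemma give $\int\|\Phi_0^*e^{itH}f\|^2dt\le2\pi\|f\|^2$. In particular, $\one_{\{\pm2d\}}(H)\Phi_0=0$, so we can take $\Phi=(2\pi)^{-1/2}\one_I(H)\Phi_0\ne0$ with a suitable short interval $I$.

To prove (\ref{eq:cesaro}), let $\varrho=\int_{-\infty}^0\Phi(t)\Phi(t)^*dt\le P$. Let $\varrho_N$ be the average of its translates by $-e_1,\dots,-Ne_1$. We need to show that $\tr(p_0\varrho_N)\to0$. Any weak limit point $\varrho_\infty$ belongs to $\M$, and $0\le\varrho_\infty\le P$. It commutes with $H$, because $e^{-isH}\varrho e^{isH}-\varrho$ is positive and of finite trace per unit area for $s>0$. By (\ref{eq:left}),
\[ \tr(\varrho j_n)=\int_{-\infty}^0\frac d{dt}\|\one_{X_1>n}\Phi(t)\|_2^2\,dt=\|\one_{X_1>n}\Phi\|_2^2\to0~,\quad n\to\infty~. \]
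Hence $\tau(\varrho_\infty\bar V_1)=0$ by (\ref{eq:flux}). As $\bar V_1$ is positive and injective on the range of $P$, we get $\varrho_\infty=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:wave}]
We have $\frac d{ds}W_s\Phi=-ie^{-isH'}KQ\Phi(-s)$. Let $s_1,s_2\ge s$. The derivative in $r$ of the Hilbert--Schmidt product $\langle W_{s_1+r}\Phi,W_{s_2+r}\Phi\rangle$ is a sum of two terms. One is bounded by
\[ \|Q\Phi(-s_1-r)\|_2\,\|K^*e^{i(s_1-s_2)H'}J\,\Phi(-s_2-r)\|_2~, \]
and the other by the same expression with $s_1$ and $s_2$ exchanged. By (\ref{eq:smooth}), the integral of each term over $r\ge0$ is at most $\|K\|_2(\int_{-\infty}^{-s}\|Q\Phi(t)\|_2^2dt)^{1/2}$.

The quantity $\|(W_{s_1+r}-W_{s_2+r})\Phi\|_2^2$ is a combination of four such products. It tends to zero as $r\to\infty$, since $\|Q\Phi(\cdot)\|_2$ is square integrable. This proves the convergence and the estimate. Finally, $e^{-itH'}\Psi=\lim W_s\Phi(t)$. This identity gives the last claim and, by Fatou's lemma, the smoothness of $\Psi$.
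\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:speed}]
Since $U_j$ is unitary, $\pm V_j\sin\alpha+(U_j+U_j^*)\cos\alpha\le2$. Also, $U_j+U_j^*\ge H-2d+2$. For $0<\alpha\le\pi/2$, the compression of $\pm V_j$ to $\{H\ge2d-2+2\cos\alpha\}$ is therefore at most $2\sin\alpha$. Negative energies are symmetric. Hence the compression of $\pm V_j-w$ to a neighbourhood $I'$ of $I$ is non-positive.

Let $\vartheta$ increase from $0$ to $1$ on $[0,1]$, with $\vartheta'=h^2$ and $h\in C_c^\infty(0,1)$. Evaluate $\vartheta$ and $h$ at $(\pm(X_j-y_j)-L-wt)/\ell$. Then
\[ \partial_t\vartheta+i[H,\vartheta]=\ell^{-1}h\,(\pm V_j-w)\,h+O(\ell^{-2})~. \]
If $g\in C_c^\infty(I')$ equals one on $I$, then $h\Psi(t)=g(H)h\Psi(t)+O(\ell^{-1})\|\Psi\|_2$. Thus the derivative of $\langle\Psi(t),\vartheta\Psi(t)\rangle$ is at most $C\ell^{-2}\|\Psi\|_2^2$. Integrate, and sum over $j$ and the two signs.
\end{proof}

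\subsection{Radiation into a red half-space}\label{s:half}

From now on, $\Phi$ and $I$ are those of Lemma~\ref{l:packet}.

\paragraph{Doubled media}
To compare the dynamics before and after a set $B\subset\{x_1\ge1\}$ is repainted, we keep both versions of $B$. The \emph{doubled medium} consists of the plain lattice $\Zd$ and a second copy $B'$ of $B$, whose sites are mixed or red. Let $H$ be the puzzle operator on the plain lattice, and $H'$ the one on $(\Zd\setminus B)\cup B'\simeq\Zd$. Each of them is zero when the hole is off its board. The position $X$ is defined for both copies.

Let $e$ project onto the regular configurations with the hole at a plain site; it commutes with $H$. Kernels of the plain lattice, such as $\Phi$ and $p_n$, act on the range of $e$ without touching $B'$, and are extended by zero. This embedding preserves traces.

A \emph{background} $\zeta$ is a colouring of all the plain and mixed sites from their palettes. For a red site $x$, let $(x,\zeta)$ be the regular configuration with background $\zeta$ and the hole at $x$. The restriction of $m$ to these configurations is $a^{-1}$ times the law of a background with independent colours; we write $\mathbb E_\zeta$ for the corresponding expectation. As long as the hole moves between red sites, $\zeta$ does not change and $H'$ acts as $\Delta$.

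\paragraph{The radiated wave}
In this subsection $B=\{x_1\ge1\}$. The layer $x_1=1$ of $B'$ is mixed, and the other layers are red. We use the trace per unit area. Lemma~\ref{l:wave} with $J=e\one_{X_1\le0}$ and $Q=p$ provides a kernel $\Psi_\infty$. Put $\Psi_\infty(t)=e^{-itH'}\Psi_\infty$.

Consider the pairs $(\xi,\zeta)$ in which $\xi$ is regular with the hole at one of the plain sites $0,e_1$, and $(x,\zeta)\in[\xi]$ (this condition does not depend on the red site $x$). Let $\K$ be the $L_2$ space on these pairs, with the measure $\int dm(\xi)\sum_\zeta$. For $x_1\ge2$, define $u(t,x)\in\K$ by
\[ u(t,x)(\xi,\zeta)=\Psi_\infty(t)\big((x,\zeta),\xi\big)~. \]
Inner products are linear in the second argument, and Haar measures on tori are normalised. The main result of this subsection is

\begin{prop}\label{p:rad}
There exist a set $\mathcal E\subset I$ of positive measure and a free wave $\varphi_t=e^{-it\Delta}\varphi$, $\varphi\in\ell_2(\Zd\to\K)$, with $\hat\varphi$ bounded and vanishing outside $\{\omega\in I,\ v_1>0\}$, such that:
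\begin{enumerate}
\item[(a)] $\displaystyle\int_{\mathbb R}\sum_{x:\,x_1=n}\|u(t,x)-\varphi_t(x)\|^2dt\to0$ as $n\to\infty$;
\item[(b)] the matrix $\displaystyle\Gamma_\infty(x,x')=\int_{\mathbb R}\sum_{y:\,y_1=0}\langle\varphi_t(x'-y),\varphi_t(x-y)\rangle\,dt$ has norm at most $1/a$;
\item[(c)] $\hat\varphi(k)\ne0$ for almost every $k$ such that $\omega(k)\in\mathcal E$ and $v_1(k)>0$.
\end{enumerate}
\end{prop}

The heart of the matter is (c), which rests on a lemma about the resolvent. For $n\ge2$, let $c_n$ project onto the configurations $(x,\zeta)$ with $x_1=n$, so that $\tr c_n=1/a$. We identify the ranges of these projections by shifting $x$ and keeping $\zeta$. Functions of the transverse momentum $q\in\mathbb T^{d-1}$ act on them as Fourier multipliers in $(x_2,\dots,x_d)$.

Write $k=(k_1,q)$ and $\omega(k)=2\cos k_1+\omega_\perp(q)$. For $\operatorname{Im}z>0$, define $\mu=\mu(z,q)$ by
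\[ \mu+\mu^{-1}=z-\omega_\perp(q)~,\qquad|\mu|<1~. \]
In the \emph{band} $\{|E-\omega_\perp(q)|<2\}$ we have $\mu(E+i0,q)=e^{ik_1}$, where $\omega(k)=E$ and $v_1(k)>0$. Let $U'$ move the hole from the layer $x_1=0$ to the mixed layer, and set
\[ F(z)=c_2\,(z-H')^{-1}U'p_0~. \]
Solving the free recurrence in the red layers, we get
\begin{equation}\label{eq:mu}
c_n(z-H')^{-1}U'p_0=\mu(z,q)^{n-2}F(z)~.
\end{equation}

\begin{lemma}\label{l:inj}
Let $I_1\times O$ be a closed box in the band. As $\eta\to+0$, $\one_OF(E+i\eta)$ converges to a limit $\one_OF(E)$ in the norm $(\int_{I_1}\|\cdot\|_2^2dE)^{1/2}$. For almost every $E\in I_1$, we have $\one_{O'}F(E)\,b\ne0$ for every $O'\subset O$ of positive measure and every non-zero $b\in p_0\M_\perp p$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:rad}]
\emph{The source.} Apply Lemma~\ref{l:wave} in $\M_\perp$ to $H$ and $H_-=JHJ$. We obtain an $H_-$-smooth kernel $\Phi_-=J\Phi_-p$, which is non-zero by (\ref{eq:left}). Let $\Phi_-(t)=e^{-itH_-}\Phi_-$ and $f(t)=p_0\Phi_-(t)$. By (\ref{eq:smooth}), $\int\|f(t)\|_2^2dt<\infty$. If $f$ vanished identically, then by (\ref{eq:jacobi}) so would $p_{-1}\Phi_-(t)$, $p_{-2}\Phi_-(t)$, and so on. Hence $\hat f(E)=\int e^{itE}f(t)\,dt$ is non-zero on a set $\mathcal E\subset I$ of positive measure. Note that $f$ does not depend on the colours in the mixed layer.

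Since $\|J\Phi(-s)-\Phi_-(-s)\|_2\to0$, we have $\Psi_\infty(t)=\lim_{s\to\infty}e^{-isH'}\Phi_-(t-s)$. Thus $\Psi_\infty(t)$ is the bounded pointwise limit, as $\eta\to+0$, of the Abel means
\[ \int_0^\infty\eta e^{-\eta s}e^{-isH'}\Phi_-(t-s)\,ds=\Phi_-(t)-i\int_0^\infty e^{-\eta s}e^{-isH'}U'f(t-s)\,ds~. \]
Apply $c_n$ and take the Fourier transform in $t$. By (\ref{eq:mu}), the result is $\mu^{n-2}F(E+i\eta)\hat f(E)$. It converges to $c_n\hat\Psi_\infty$ in the sense of distributions. After multiplication by $\one_O$ it also converges in the norm $\int_{I_1}\|\cdot\|_1dE$, by Lemma~\ref{l:inj}. Therefore
\begin{equation}\label{eq:amp}
\one_O\,c_n\hat\Psi_\infty(E)=\mu(E+i0,q)^{n-2}\,\one_OF(E)\hat f(E)\quad\text{for almost every }E\in I_1~.
\end{equation}

\emph{Proof of (a).} Let $g_n(E,q)\in\K$ be the Fourier transform of $u$ in time and along the layer $x_1=n$, and let $g=g_2$. By (\ref{eq:smooth}) with $A=c_n$, the $g_n$ are bounded in $L_2$. They vanish for $E\notin I$, and satisfy $g_{n+1}+g_{n-1}=(E-\omega_\perp(q))g_n$ for $n\ge3$. We claim that $g_n=\mu(E+i0,q)^{n-2}g$ almost everywhere. In the band this follows from (\ref{eq:amp}). Outside its closure, the growing solution is excluded by the $L_2$ bound. Define
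\[ \hat\varphi(k)=e^{-2ik_1}\,v_1(k)\,g(\omega(k),q)\,\one_{v_1(k)>0}~. \]
The change of variables $E=\omega(k)$ shows that $\varphi\in\ell_2$, and that $\varphi_t$ is exactly the contribution of the band to $u$. The remaining part has $|\mu|<1$, and (a) follows by dominated convergence.

\emph{Proof of (b).} Let $\varrho=\int\Psi_\infty(t)\Psi_\infty(t)^*dt\le1$. By (\ref{eq:mt}),
\[ \int\sum_{y:\,y_1=0}\langle u(t,x'-y),u(t,x-y)\rangle\,dt=a^{-1}\,\mathbb E_\zeta\,\varrho\big((x,\zeta),(x',\zeta)\big)~. \]
The right-hand side is an average of compressions of $\varrho/a$, so this matrix has norm at most $1/a$. Shift $x$ and $x'$ by $ne_1$ and let $n\to\infty$. The matrix $\Gamma_\infty$ is translation invariant, being the Fourier multiplier $\|\hat\varphi\|^2/v_1$, and by (a) it is the entrywise limit. This proves (b), and also that $\hat\varphi$ is bounded.

\emph{Proof of (c).} Let $E\in\mathcal E\cap I_1$ be typical. Choose a spectral projection $r$ of $|\hat f(E)|$ for which $b=\hat f(E)r$ is bounded and non-zero. By (\ref{eq:amp}) and Lemma~\ref{l:inj},
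\[ \int_{O'}\|g(E,q)\|^2dq=\|\one_{O'}F(E)\hat f(E)\|_2^2\ge\|\one_{O'}F(E)\,b\|_2^2>0 \]
for every $O'\subset O$ of positive measure. Countably many boxes $I_1\times O$ cover the band.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:inj}]
\emph{Boundary values.} Let $z=E+i\eta$, where $0<\eta\le1$ and $E$ lies in a slightly larger interval $I_2$. For $q\in O$ we have $1-|\mu|^2\le C\eta$. Summing the squared norms of (\ref{eq:mu}) over $n$, we obtain
\[ \int_{I_2}\|\one_OF(z)\|_2^2\,dE\le C\eta\int_{\mathbb R}\|(z-H')^{-1}U'p_0\|_2^2\,dE=C\pi~. \]
This local Hardy bound implies the convergence. Indeed, by Fubini's theorem we can choose a vertical segment on each side of $I_1$ along which $\one_OF$ is square integrable. Apply Cauchy's formula to rectangles with these sides, and pass to a weak limit on the bottom side. This represents $\one_OF$ as a Hilbert space valued $H^2$ function plus a function holomorphic near $I_1$.

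\emph{One changed tile.} Let $\kappa$ be a colouring of the mixed layer. Together with a configuration $\xi$ of the plain lattice it defines a regular configuration $(\xi,\kappa)$. Let $Z_\kappa$ be the set of backgrounds $\zeta$ whose mixed layer differs from $\kappa$ at exactly one site, and denote this site by $(1,y(\zeta))$. For $X_1(\xi)=0$ and $\zeta\in Z_\kappa$, set
\begin{equation}\label{eq:A}
A_q^\kappa(z)(\zeta,\xi)=\sum_{w\in\mathbb Z^{d-1}}e^{-iq\cdot w}\,F(z)\Big(\big((2,y(\zeta)+w),\zeta\big),(\xi,\kappa)\Big)~.
\end{equation}
For fixed $\kappa$, we regard this as an operator on $p_0\ell_2([\xi])$.

Up to a phase, the $w$-th term is a submatrix of $(z-H')^{-1}U'$. The corresponding submatrix of $(H')^nU'$ vanishes for $n\le|w|$, because the hole has to visit the changed site. The resolvent is exponentially well approximated by polynomials in $H'$. Hence (\ref{eq:A}) converges in operator norm, uniformly in $\kappa$ and $q$ and locally uniformly in $z$. Average over the independent colours of the mixed layer:
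\[ M_q(z)=\mathbb E_\kappa\,A_q^\kappa(z)^*A_q^\kappa(z)\in p_0\M_\perp p_0~. \]
Discarding the backgrounds outside $Z_\kappa$, we get from Parseval's identity
\begin{equation}\label{eq:M}
\int_{O'}\tr\big(b^*M_q(z)b\big)\,dq\le\|\one_{O'}F(z)\,b\|_2^2~.
\end{equation}
The same inequality holds for the differences $A(z)-A(z')$ and $F(z)-F(z')$. Therefore $M_q(E+i\eta)$ converges to a limit $M_q(E)\ge0$ in the norm $\int_{I_1}\int_O\|\cdot\|_1$. Passing to a subsequence, we see that for almost every $E\in I_1$ the inequality (\ref{eq:M}) holds at $z=E$ for all $b$ and $O'$. It remains to prove that $M_q(E)$ has trivial kernel almost everywhere.

\emph{Large $z$.} The Neumann series gives $A_q^\kappa(z)=z^{-2}L^\kappa+O(|z|^{-3})$, uniformly in $\kappa$ and $q$, since its $n$-th term has norm at most $(2n+1)^{d-1}(2d)^n|z|^{-n-1}$. The leading term comes from the path $(0,y)\to(1,y)\to(2,y)$. This path pushes the tile $\kappa_y$ to the plain site $(0,y)$ and replaces it with a red one. If $\kappa_y\ne\red$, the resulting background belongs to $Z_\kappa$, and it determines both $y$ and $\xi$. If $\kappa_y=\red$, there is no contribution. Thus $(L^\kappa)^*L^\kappa$ is the projection onto the configurations whose hole $(0,y)$ has $\kappa_y\ne\red$, and
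\begin{equation}\label{eq:large}
M_q(z)=|z|^{-4}\Big(1-\frac a{\lambda(\C)}+O(|z|^{-1})\Big)\ge c|z|^{-4}\quad\text{for large }|z|~.
\end{equation}

\emph{Back to the real axis.} In the algebra $p_0\M_\perp p_0$, whose unit has trace one, consider
\[ h_\epsilon(z)=\int_O\tr\log\big(\epsilon+M_q(z)\big)\,dq~,\qquad0<\epsilon\le1~. \]
This function is subharmonic. To see this, write $M=A^*A$, where $A=(A_q^\kappa)_\kappa$ is a holomorphic column operator. With $N=(\epsilon+M)^{-1}$ we have $ANA^*\le1$, and
\[ \partial\bar\partial\,\tr\log(\epsilon+M)=\tr\big[N\,(\partial A)^*(1-ANA^*)\,\partial A\big]\ge0~. \]
By (\ref{eq:M}) with $b=p_0$ and Jensen's inequality, $h_\epsilon(z)\le C\log(2+1/\operatorname{Im}z)$.

Take a tall rectangle with base $I_1$, and a point $z_0$ inside it so high that (\ref{eq:large}) applies. The harmonic measure seen from $z_0$ has a bounded density $\varpi$, which is positive inside the base. Apply the sub-mean value inequality to $h_\epsilon(\cdot+i\eta)$. The value at $z_0$ is at least $-C$, and the three sides other than the base contribute at most $C$, uniformly in $\epsilon$ and small $\eta$. The map $M\mapsto\tr\log(\epsilon+M)$ is Lipschitz in the trace norm, so we can let $\eta\to0$:
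\[ \int_{I_1}\int_O\tr\log\big(\epsilon+M_q(E)\big)\,dq\;\varpi(E)\,dE\ge-C~. \]
Now $\log(\epsilon+M)\le M+\one_{\{0\}}(M)\log\epsilon$, and $\tr M_q(E)$ is integrable. Letting $\epsilon\to0$, we conclude that $\one_{\{0\}}(M_q(E))=0$ almost everywhere.
\end{proof}

\subsection{Proof of Theorems~\ref{thm} and \ref{thm:col}}\label{s:prism}

\paragraph{The prism}
Let $E^*$ be a density point of $\mathcal E$. There is a momentum $k^*$ with $\omega(k^*)=E^*$ whose velocity $v^*=v(k^*)$ satisfies
\begin{equation}\label{eq:vstar}
|v^*|=v_1^*=-v_2^*\ge\vm(E^*)/\sqrt2~.
\end{equation}
Indeed, if $|E^*|\le2d-4$, take $k_2^*=-k_1^*=\pi/2$ and adjust the other coordinates. If $E^*=2d-4+E'$ with $0<E'<4$, take $k_2^*=-k_1^*=\arccos(E'/4)$ and $k_j^*=0$ for $j\ge3$. Then $(v_1^*)^2=(4-E')(4+E')/4$, whereas $\vm(E^*)^2$ equals $4$ for $E'\le2$ and $E'(4-E')$ for $E'\ge2$. For negative energies, replace $k^*$ with $(\pi,\dots,\pi)-k^*$.

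Let $R$ be a large integer. Consider the doubled medium with
\[ B=[1,4R]^2\times[-4R,4R]^{d-2}~, \]
in which the sites of $B'$ with $x_1=1$ or $x_2=1$ are mixed and the others are red. We call it the prism, and use the full trace $\Tr$. The prism is symmetric under
\[ \sigma(x)=(x_2,x_1,-x_3,\dots,-x_d)~, \]
and $\sigma v^*=-v^*$. For a kernel $A$, put $A^\sigma(\xi',\xi)=\overline{A(\sigma\xi',\sigma\xi)}$, and similarly for matrices on $\Zd$. This operation combines the reflection with time reversal.

We aim the beam at the point $(R,R,0,\dots,0)$, which is fixed by $\sigma$. Let $t^*=R/v_1^*$, and let $y^*=(0,2R,\dots)$ be a lattice point nearest to $(R,R,0,\dots,0)-t^*v^*$. With $\delta=1/100$, set
\[\begin{aligned}
Y&=\{y\mid y_1=0,\ |y-y^*|\le\delta R\}~,&\qquad T_R&=[t^*-\delta R,\,t^*+\delta R]~,\\
\Lambda&=\{x\mid|x-y^*|\le1.6R\}~,&D&=\Lambda\cap\sigma\Lambda~.
\end{aligned}\]
Over $\Lambda$, the prism coincides with the medium of Section~\ref{s:half}. On $D$ we have $0.4R\le x_1,x_2\le1.6R$, so the copy $D'\subset B'$ of $D$ is red. Let $\one_Y$ project onto the regular configurations with the hole at a plain site of $Y\cup(Y+e_1)$.

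\paragraph{The beam is not deflected}
The kernel $\Phi\one_Y$ is $H$-smooth. Apply Lemma~\ref{l:wave} to it, with
\[ J_R=e\one_{X\notin\Omega}~,\qquad\Omega=[1,L]\times[-L,L]^{d-1}~,\quad4R\le L<5R~. \]
Here $Q\le e$ requires the hole to be at an endpoint of an edge leaving $\Omega$, so that $\|K\|_2^2\le C\Tr Q\le CR^{d-1}$. A site with $x_1\ge2$ is such an endpoint for at most two values of $L$. Hence we can choose $L$ so that for all $s\ge0$
\[ \int_{-\infty}^{-s}\|Q\Phi(t)\one_Y\|_2^2\,dt\le|Y|\Big(\int_{-\infty}^{-s}\|p\Phi(t)\|_2^2\,dt+\frac2R\sum_{n=2}^{5R}\int_{-\infty}^0\|p_n\Phi(t)\|_2^2\,dt\Big)~, \]
where the norms on the right are per unit area. By (\ref{eq:smooth}) and (\ref{eq:cesaro}), the resulting $H'$-smooth kernel $\Psi_R$ satisfies
\begin{equation}\label{eq:unif}
\lim_{s\to\infty}\limsup_{R\to\infty}R^{1-d}\,\|\Psi_R-e^{-isH'}J_Re^{isH}\Phi\one_Y\|_2^2=0~.
\end{equation}

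As $B$ is finite, Lemma~\ref{l:vel} provides an asymptotic velocity $\bar V'$ for $H'$. For bounded continuous $f$,
\[ \|f(\bar V')\Psi_R\|_2=\lim_{s\to\infty}\|f(-X/s)J_R\Phi(-s)\one_Y\|_2\le\|f(\bar V)\Phi\one_Y\|_2~. \]
Thus the spectral measure of $\bar V'$ at $\Psi_R$ is dominated by that of $\bar V$ at $\Phi\one_Y$. Writing $\Psi_R(t)=e^{-itH'}\Psi_R$, we get
\[ \varrho\overset{\text{def}}{=}\int_{T_R}\Psi_R(t)\Psi_R(t)^*dt\le\one\{\bar V_1'>0,\ \bar V_2'\ge0\}~. \]
The limits $T\to\pm\infty$ in Lemma~\ref{l:vel} coincide, so $f(\bar V')^\sigma=f(-\sigma\bar V')$ for real $f$. Hence $\varrho^\sigma\le\one\{\bar V_2'<0\}$, and
\begin{equation}\label{eq:zero}
\Tr(\varrho\varrho^\sigma)=0~.
\end{equation}
We shall show that, on the contrary, this trace is at least $cR^d$.

\paragraph{The trail stays near the entrance}
Let $\hat\Lambda$ consist of the sites of $B'$ lying over $\Lambda$ and the plain sites of $\Lambda$ with $x_1\le R/10$. Then
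\begin{equation}\label{eq:disj}
\hat\Lambda\cap\sigma\hat\Lambda=D'~.
\end{equation}
Call a kernel $A(\xi',\xi)$ \emph{local} if it vanishes unless $\xi$ is regular, its hole is in $\hat\Lambda$, and $\xi'=\xi$ off $\hat\Lambda$; and if, subject to these conditions, it depends only on the restrictions of $\xi,\xi'$ to $\hat\Lambda$. A local kernel makes sense both in the prism and in the half-space medium.

\medskip\noindent\emph{Claim:} for every $\epsilon>0$ and all large $R$ there are local kernels $\Theta(t)$ such that
\begin{equation}\label{eq:claim}
\|e^{-itH'}\Psi-\Theta(t)\|_2^2\le C\epsilon R^{d-1}~,\qquad t\in T_R~,
\end{equation}
both for $\Psi=\Psi_R$ in the prism and for $\Psi=\Psi_\infty\one_Y$ in the half-space medium.

\medskip
To prove this, first fix a large $s$, using (\ref{eq:unif}) and the definition of $\Psi_\infty$. In the expression $e^{-isH'}Je^{isH}\Phi\one_Y$, approximate the exponentials by polynomials. By martingale convergence, we can also approximate $\Phi$, in $\|\cdot\|_2$ per unit area, by a kernel which moves and depends on only the tiles within a fixed distance from the hole. For large $R$ the result $\Theta$ is local, is the same for $J$ and $J_R$, and has range in $\{|X-y^*|\le2\delta R\}$. It satisfies $\|\Psi-\Theta\|_2^2\le\epsilon R^{d-1}$ in both cases.

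Next, apply Lemma~\ref{l:speed} with $L=2\delta R$, $\ell=\delta R$ and $w=1.01\,\vm(E^*)$. For $0\le t\le t^*+\delta R$, (\ref{eq:vstar}) gives $L+\ell+wt<1.5R$, whence
\begin{equation}\label{eq:cone}
\|\one_{|X-y^*|>1.5R}\,e^{-itH'}\Psi\|_2^2\le C\epsilon R^{d-1}~.
\end{equation}
Let $\chi(X)$ be a $C/R$-Lipschitz cutoff, equal to one for $|X-y^*|\le1.52R$ and to zero for $|X-y^*|\ge1.58R$. Put $H_\Lambda=\one_\Lambda H'\one_\Lambda$. Then $H_\Lambda\chi-\chi H'$ has norm at most $C/R$ and is supported in $\{|X-y^*|>1.5R\}$. By Duhamel's formula and (\ref{eq:cone}),
\[ \|\chi e^{-itH'}\Psi-e^{-itH_\Lambda}\chi\Psi\|_2^2\le C\epsilon R^{d-1}~. \]
The claim follows with $\Theta(t)=e^{-itH_\Lambda}\Theta$.

\medskip
Let $\tilde\Psi(t)$ be the orthogonal projection of $\Psi_R(t)$ onto the local kernels. It is obtained by deleting the matrix elements which change anything off $\hat\Lambda$, and averaging over the colours there. Thus the row operator $(\tilde\Psi(t))_{t\in T_R}$ is an average of compressions of the contraction $(\Psi_R(t))_{t\in T_R}$, and
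\[ \tilde\varrho=\int_{T_R}\tilde\Psi(t)\tilde\Psi(t)^*dt\le1~. \]
By the claim, $\int_{T_R}\|\Psi_R(t)-\tilde\Psi(t)\|_2^2dt=o(R^d)$. Here and below we use the inequality
\begin{equation}\label{eq:gram}
\|A_1A_1^*-A_2A_2^*\|_1\le\|A_1-A_2\|_2\,(\|A_1\|_2+\|A_2\|_2)~.
\end{equation}
It gives $\|\varrho-\tilde\varrho\|_1=o(R^d)$, and so, by (\ref{eq:zero}),
\begin{equation}\label{eq:small}
\Tr(\tilde\varrho\tilde\varrho^\sigma)=o(R^d)~.
\end{equation}

\paragraph{Factorisation}
Let $\Pi$ project onto the configurations $(x,\zeta)$ with $x\in D'$. Suppose that $\tilde\varrho(\xi,\xi')\tilde\varrho^\sigma(\xi',\xi)\ne0$. By (\ref{eq:disj}), $\xi$ and $\xi'$ agree off $D'$. Being in the same class, they differ by a rearrangement inside $D'$. So if one of them is $(x,\zeta)$ with $x\in D'$, the other one is $(x',\zeta)$ with $x'\in D'$ and the same $\zeta$. In particular, the cross terms between $\Pi$ and $1-\Pi$ do not contribute to the trace. The term from $1-\Pi$ is non-negative, and therefore
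\[ \Tr(\tilde\varrho\tilde\varrho^\sigma)\ge\Tr(\Pi\tilde\varrho\,\Pi\tilde\varrho^\sigma)=\frac1a\sum_{x,x'\in D'}\mathbb E_\zeta\Big[\tilde\varrho\big((x,\zeta),(x',\zeta)\big)\,\tilde\varrho^\sigma\big((x',\zeta),(x,\zeta)\big)\Big]~. \]
The two factors depend on the parts of the background in $\hat\Lambda$ and in $\sigma\hat\Lambda$, respectively. By (\ref{eq:disj}) these parts are disjoint, so the factors are independent. Define a matrix on $D\simeq D'$ by
\[ \gamma(x,x')=a^{-1}\,\mathbb E_\zeta\,\tilde\varrho\big((x,\zeta),(x',\zeta)\big)~,\qquad0\le\gamma\le1/a~. \]
With the usual trace on $\ell_2(\Zd)$, we have shown that
\begin{equation}\label{eq:fact}
\Tr(\tilde\varrho\tilde\varrho^\sigma)\ge a\Tr(\gamma\gamma^\sigma)~.
\end{equation}

By (\ref{eq:mt}), $\gamma$ is the Gram matrix of the functions $(t,\xi,\zeta)\mapsto\tilde\Psi(t)((x,\zeta),\xi)$, $x\in D'$, with respect to $\int_{T_R}dt\int dm(\xi)\sum_\zeta$. We now make three replacements. First replace $\tilde\Psi$ with $\Theta$, whose Gram matrix is the same in the two media. Then replace $\Theta$ with $\Psi_\infty\one_Y$, which yields the translates $u(t,x-y)$, $y\in Y$. Finally, replace $u$ with $\varphi$. The squared Hilbert--Schmidt errors are at most $C\epsilon R^d$ in the first two steps, by (\ref{eq:claim}), and $o(R^d)$ in the last one, by Proposition~\ref{p:rad}(a). As $\epsilon$ is arbitrary, (\ref{eq:gram}) gives
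\[ \|\gamma-\one_D\Gamma\one_D\|_1=o(R^d)~,\qquad\Gamma(x,x')=\int_{T_R}\sum_{y\in Y}\langle\varphi_t(x'-y),\varphi_t(x-y)\rangle\,dt~. \]
We have $0\le\Gamma\le\Gamma_\infty\le1/a$ by Proposition~\ref{p:rad}(b). Lemma~\ref{l:speed} for $\Delta$, with the same parameters as above, shows that $\|\Gamma-\one_\Lambda\Gamma\one_\Lambda\|_1=o(R^d)$. Since $D=\Lambda\cap\sigma\Lambda$, it follows that $\Tr(\gamma\gamma^\sigma)=\Tr(\Gamma\Gamma^\sigma)+o(R^d)$. Together with (\ref{eq:small}) and (\ref{eq:fact}), this implies
\begin{equation}\label{eq:free-small}
\Tr(\Gamma\Gamma^\sigma)=o(R^d)~.
\end{equation}

\paragraph{Two free beams}
It remains to estimate the left-hand side of (\ref{eq:free-small}) from below. Let $h_t=e^{-it\Delta}h$, where $\hat h(k)=\hat\varphi(k)\otimes\hat\varphi(-\sigma k)$; this function is bounded. Passing to Fourier transforms, we find
\[\begin{split}
\Tr(\Gamma\Gamma^\sigma)&=\iint_{T_R^2}\sum_{y,y'\in Y}\Big\|\sum_x\varphi_t(x-y)\otimes\varphi_{t'}(\sigma x-y')\Big\|^2dt\,dt'\\
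&=\iint_{T_R^2}\sum_{y,y'\in Y}\|h_{t+t'}(\sigma y'-y)\|^2\,dt\,dt'~.
\end{split}\]
We have $\sigma y^*-y^*=2t^*v^*+O(1)$, and the windows $Y$ and $\sigma Y$ are perpendicular. Hence every $z\in\Zd$ with $|z-2t^*v^*|\le\delta R/2$ has at least $cR^{d-2}$ representations as $\sigma y'-y$. Restrict $t$ and $t'$ to within $\delta R/20$ of $t^*$. For a constant $\delta'>0$, we obtain
\[ \Tr(\Gamma\Gamma^\sigma)\ge cR^d\inf_{t\ge t^*}\sum_{z:\,|z/t-v^*|<\delta'}\|h_t(z)\|^2~. \]
As $t\to\infty$, the distribution of $z/t$ under the weights $\|h_t(z)\|^2$ converges weakly to that of $v(k)$ under $\|\hat h(k)\|^2dk$. Consequently,
\[ \liminf_{R\to\infty}R^{-d}\Tr(\Gamma\Gamma^\sigma)\ge c\int_{|v(k)-v^*|<\delta'}\|\hat\varphi(k)\|^2\,\|\hat\varphi(-\sigma k)\|^2\,dk~. \]
Near $k^*$, both $v_1(k)$ and $v_1(-\sigma k)=-v_2(k)$ are positive, and $\omega(-\sigma k)=\omega(k)$. By Proposition~\ref{p:rad}(c), the integrand is positive for almost every such $k$ with $\omega(k)\in\mathcal E$. These $k$ form a set of positive measure, because $E^*$ is a density point of $\mathcal E$ and $\nabla\omega(k^*)\ne0$.

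This contradicts (\ref{eq:free-small}). Thus (\ref{eq:goal}) holds, and Theorems~\ref{thm} and \ref{thm:col} and the relation (\ref{eq:drude}) follow, as explained in Section~\ref{s:vel}. \qed

\end{document}
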